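\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\P{{\mathbb P}}
\def\O{{\mathscr O}}
\def\I{{\mathscr I}}
\def\Sym{\operatorname{Sym}}
\def\GL{\operatorname{GL}}
\def\codim{\operatorname{codim}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}

\begin{document}
\title{A Maximal Rank Theorem for Linear Series of Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a maximal rank theorem for vector bundles of any rank $n$ on a
general curve. For each $r\ge 4n+1$ it determines the whole Hilbert function
of a general $n$-dimensional scroll in $\P^r$, with finitely many exceptions
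for the degree and genus. It covers all nonspecial series, as well as special
series with ratio of degree to genus arbitrarily close to the Brill--Noether
bound. For $r\ge 2n+3$ we obtain maximal rank in all degrees but at most one,
and for $r\ge 2n+1$ we obtain it asymptotically. The main tool is a doubling
argument, which transfers a failure of maximal rank from a connected
degeneration to a disconnected one.
\end{abstract}
\maketitle

\section{Introduction}

Two directions proposed in \cite{os} for the degeneration theory of linear
series are vector bundles of higher rank and varieties of higher dimension.
As is pointed out there, a serious obstacle in higher dimension is to prove
that linear conditions have the expected rank. In this paper we treat a basic
problem of this kind which belongs to both directions.

Let $E$ be a vector bundle of rank $n$ and degree $d$ on a smooth complex
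projective curve $C$ of genus $g$, and let $V\subset H^0(E)$ be a generating
subspace of dimension $k=r+1$. The pair $(E,V)$ maps $\P(E)$ to $\P^r$, with
image a scroll ruled by $(n-1)$-planes. The equations of the scroll are the
kernels of the multiplication maps
$$\mu_m:\Sym^mV\longrightarrow H^0(C,\Sym^mE).$$
The source has dimension $N_m$, and the target has expected dimension
$\chi_m$, where
$$N_m=\binom{m+r}{r},\qquad
\chi_m=\binom{m+n-1}{n-1}\Bigl(\frac{md}{n}+1-g\Bigr).$$
For $n=1$ and $r\ge3$, the maximal rank conjecture, proved by Larson
\cite{la}, says that each $\mu_m$ is injective or surjective for a general
series on a general curve. We ask the same question in rank $n$. The natural
range is $r\ge2n+1$, since in smaller spaces one expects double points, which
prevent surjectivity.

The space of pairs $(E,V)$ on $C$ has expected dimension
$$\beta=kd-n(k-n)(g-1)-k^2+1;$$
see \cite{bgmn}. Thus the Brill--Noether bound is asymptotically
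$d\ge \frac{n(k-n)}{k}g$. If $d\ge n(g-1)+k$, which we call the
{\bf nonspecial range}, one can take $E$ to be a general bundle and $V$ a
general subspace. Our result is:

\begin{thm}\label{main}
Fix $n\ge1$, $r\ge2n+1$ and $\epsilon>0$, and set $k=r+1$. There is a
constant $A$ such that, for all but finitely many pairs $(d,g)$ with
\begin{equation}\label{range}
d\ge\Bigl(\frac{n(k-n)}{k}+\epsilon\Bigr)g,
\end{equation}
a general curve of genus $g$ carries a pair $(E,V)$ as above which embeds
$\P(E)$ in $\P^r$, has injective Petri map, and has the following properties.
\begin{enumerate}
\item[(i)] If $r\ge4n+1$, then $\mu_m$ has maximal rank for every $m$.
\item[(ii)] If $r\ge2n+3$, then $\mu_m$ has maximal rank for every $m$ with
at most one exception, and the pairs $(d,g)$ having an exception form a set
of density zero.
\item[(iii)] In all cases, $\mu_m$ has maximal rank whenever
$|\chi_m-N_m|\ge A\,m^{n+r/2}\log m$.
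\end{enumerate}
In the nonspecial range these statements hold for a general bundle $E$ and a
general $V\subset H^0(E)$. Outside that range, $E$ may be taken to be stable.
\end{thm}

For small $\epsilon$, the range \eqref{range} contains the entire nonspecial
range. The error term in (iii) is $o(N_m)$ exactly when $r\ge2n+1$. The
theorem does fall short of a complete analogue of Larson's theorem: the exact
statement requires $r\ge4n+1$, we do not identify the finitely many excluded
pairs, and we do not reach $\beta=0$.

We now describe the proof. For a disjoint union of independently moving
subschemes of bounded degree, the irreducibility of $\Sym^mV$ forces maximal
rank up to a small error. A scroll, however, only has connected
degenerations. We degenerate it to a long chain of bounded scrolls, in which
every other member can be moved while its neighbors stay fixed. Suppose that
the chain imposes dependent conditions, but that these become independent
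when a sparse set of the movable members is deleted. Then adding a second
copy of each member of that set at least doubles the number of relations.
This can only happen logarithmically many times, so we arrive at a
disconnected scheme, hardly larger than the chain, which still imposes
dependent conditions. Applying this at two scales gives (iii). To remove the
error term, we let the chain cross itself at many points, and we choose the
directions in which the crossings are pulled apart by means of Rado's theorem
on transversals.

Section \ref{s-series} collects the facts we need on series of higher rank,
and Section \ref{s-links} constructs the chains. Section \ref{s-networks}
introduces the more general configurations which arise from deleting and
doubling, and Section \ref{s-doubling} proves approximate maximal rank for
them. Theorem \ref{main} is proved in Section \ref{s-exact}, and Section
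\ref{s-further} lists some open questions. The lemma on irreducible
representations is in Appendix \ref{s-translates}.

In rank one, Larson's theorem was preceded by work of Hirschowitz \cite{hi}
and Ballico and Ellia \cite{be}; for approaches by tropical methods and by
limit linear series, see \cite{jp} and \cite{lotz}. In higher rank, Butler
\cite{bu} proved surjectivity for complete series on semistable bundles of
slope greater than $2g$, where $r$ necessarily grows with $g$. Three of our
ingredients have earlier sources. Building curves of general moduli from
rational curves is in the tradition of Sernesi \cite{se} and Larson
\cite{la2}. Lemma \ref{translate} is a form of the stationarity argument of
\AA dlandsvik \cite{ad}, Nenashev \cite{ne}, and Blomenhofer and Casarotti
\cite{bc}. Finally, the embedded point left by two colliding linear spaces
was used by Hartshorne and Hirschowitz \cite{hh}.

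\section{Linear Series of Higher Rank}\label{s-series}

Throughout the paper we are in:

\begin{sit}
The integers $n\ge1$ and $k=r+1\ge2n+2$ and the number $\epsilon>0$ are
fixed, and all implied constants depend only on them. We fix a vector space
$V$ of dimension $k$, and let $G$ be the Grassmannian of $n$-dimensional
quotients of $V$, or equivalently of $(n-1)$-planes in $\P^r=\P(V)$. We set
$c=2k+2$.
\end{sit}

A {\bf series} on a nodal curve $C$ is a map $f:C\to G$. It gives an exact
sequence $0\to M\to V\otimes\O_C\to E\to0$, and we write
$$T_f=f^*T_G=M^\vee\otimes E.$$
The {\bf scroll} of $f$ is the reduced image of $\P(E)$ in $\P^r$. The kernel
of $\mu_m$ is the degree $m$ part of its ideal.

We use the following standard facts. If $H^1(T_f)=0$, then $f$ is a smooth
point of the space of maps, and it extends over any deformation of $C$. For
$C$ smooth, this vanishing is Serre dual to injectivity of the Petri map
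$V\otimes H^0(E^\vee\otimes\omega)\to H^0(E\otimes E^\vee\otimes\omega)$. If
$Z$ is an effective divisor with $H^1(T_f(-Z))=0$, then restriction of maps
to $Z$ is smooth at $f$. Lastly, the series of given degree on smooth curves
of given genus which satisfy $H^1(E)=0$ form an irreducible family, because
the stack of curves with a vector bundle is irreducible. We call its general
member the {\bf general nonspecial series}.

\begin{defn}
A series on a smooth connected curve is {\bf flexible} if $H^1(T_f(-Z))=0$
for every effective divisor $Z$ of degree $2$, and $H^1(T_f(-\Gamma-x))=0$
for a general effective divisor $\Gamma$ of degree $c$ and every point $x$.
\end{defn}

Flexibility is an open condition.

\begin{lem}\label{embed}
A general deformation of a flexible series embeds $\P(E)$ in $\P^r$.
\end{lem}

\begin{proof}
Pairs of $(n-1)$-planes which meet have codimension $k-2n+1\ge3$ in
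$G\times G$. A tangent vector to $G$ is a linear map from an $n$-dimensional
space to a $(k-n)$-dimensional space, and the non-injective ones have the
same codimension. Restriction to each $Z$ of degree $2$ is smooth, and the
divisors $Z$ depend on two parameters. Hence a general deformation avoids
both loci.
\end{proof}

The next observation is familiar from \cite{te}.

\begin{lem}\label{stable}
If a bundle $E$ on a connected nodal curve with smooth components is
semistable on each component, then a general smoothing of it is semistable.
If it is also stable on one component, then a general smoothing is stable.
\end{lem}

\begin{proof}
Let $F\subset E$ be a limit of subbundles of rank $n'$, with $0<n'<n$, and
let $F_i\subset E_i$ be the subbundles it determines on the components. Then
$F\subset\bigoplus F_i$ has colength at least $n'$ at each of the $\nu$
nodes. Therefore
$\chi(F)/n'\le\sum\chi(E_i)/n-\nu=\chi(E)/n$, and the inequality is strict if
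some $E_i$ is stable.
\end{proof}

\section{Links and Chains}\label{s-links}

Our goal in this section is to build series of all the required degrees and
genera out of finitely many kinds of pieces. We start with a source of
flexible series.

\begin{lem}\label{folded}
Let $H$ be a smooth projective variety, and let $\phi:\P^1\to H$ satisfy
$\phi^*T_H\cong\O(\tau)^{\dim H}$ with $\tau\ge2$. Form a chain $X$ of
$j\ge c+1$ copies of $\P^1$, gluing each copy to the next by the identity
along a general set of $\tau$ points. Let $f_0:X\to H$ be given by $\phi$ on
each copy. Then $f_0$ deforms to a map $f$ from a smooth curve of genus
$(j-1)(\tau-1)$ such that
$$H^1(f^*T_H(-\Gamma-x))=0,\qquad H^1(f^*T_H(-p-Z))=0$$
for general $\Gamma$ of degree $c+1$, a general point $p$, every point $x$,
and every effective $Z$ of degree $2$.
\end{lem}

\begin{proof}
Let $F=f_0^*T_H(-\Gamma)$, where $\Gamma$ has at most one smooth point on
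each component. Restrict $F$ to a component and twist down by the $\tau$
nodes on one side. The result is trivial if the component misses $\Gamma$,
and is a sum of copies of $\O(-1)$ otherwise. It follows that $H^1(F)=0$, and
that sections of $F$ on any connected subchain extend to $X$. In particular
$f_0$ is smoothable, and $F$ is globally generated.

Now take $\Gamma=p$. We claim that $H^0(F)\to F|_Z$ is onto for each
subscheme $Z$ of length $2$. If $Z$ lies in one component, this holds because
$\tau-1\ge1$. Otherwise, let $X_1$ and $X_2$ be the ends of the shortest
subchain containing $Z$, labeled so that $p\notin X_2$. Global generation
lets us prescribe the value at the point $Z\cap X_1$. The sections on the
subchain which vanish on all its components other than $X_2$ are the sections
of a trivial bundle on $X_2$, so they surject onto the kernel of
$F|_Z\to F|_{Z\cap X_1}$. This proves the claim.

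The lemma now follows by semicontinuity, since in a smoothing of $X$ the
relative Hilbert schemes of one and two points are proper.
\end{proof}

\begin{lem}\label{flexible}
We have the following flexible series.
\begin{enumerate}
\item[(i)] The general nonspecial series of genus $0$ and degree $nc$ is
flexible. So is that of any fixed genus and sufficiently large degree.
\item[(ii)] Let $s\ge k$, $q=\lceil s/n\rceil$ and $j\ge c+1$. The general
nonspecial series of genus $(j-1)(q-1)$ with $\chi(E)=s$ is flexible.
\item[(iii)] There is a flexible series with $E$ semistable whose degree
$d_1$ and genus $g_1>0$ satisfy $d_1/g_1<n(k-n)/k+\epsilon/2$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), $T_f$ is a quotient of $V^\vee\otimes E$, and $H^1(E(-Z))=0$ for all
$Z$ of degree $c+1$.

For (ii), note that $q\ge3$. Apply Lemma \ref{folded} to a rational normal
curve in $H=\P^{q-1}$, for which $\tau=q$. On the chain $X$, the pullback of
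$\O(1)$ has $h^0=q$ and $h^1=0$. The conclusions of that lemma therefore hold
for the complete series of a general line bundle $L$ with $\chi(L)=q$. Let
$M_L$ be the kernel of its evaluation map, so that $T_H$ pulls back to
$M_L^\vee\otimes L$. For general $p$ the bundle $L(-p)$ is globally
generated, and $M_{L(-p)}$ is a subbundle of $M_L$.

Choose a direct sum $E$ of $n$ bundles, each equal to $L$ or $L(-p)$, with
$h^0(E)=s$, and choose a general inclusion $V\subset H^0(E)$. Then $M$ is a
subbundle of $M_L^{\oplus n}$. Hence $T_f$ is a quotient of a sum of copies
of $M_L^\vee\otimes L$ and $M_L^\vee\otimes L(-p)$, and the series is
flexible. Since $H^1(E)=0$, this proves (ii).

For (iii), let $\phi:\P^1\to G$ be general of degree $tn(k-n)$. The space of
such maps is irreducible, and each of the two tautological bundles has
balanced pullback for some map, so both do for $\phi$. Thus Lemma
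\ref{folded} applies with $\tau=tk$. The resulting bundle is semistable by
Lemma \ref{stable}, and
$$\frac{d_1}{g_1}=\frac{jtn(k-n)}{(j-1)(tk-1)}.$$
It remains to take $j$ and $t$ large.
\end{proof}

\begin{defn}
A {\bf link} is a series $f$ on a smooth connected curve, together with two
disjoint tuples $\Gamma,\Gamma'$ of distinct marked points, called
{\bf incoming} and {\bf outgoing}, such that $\P(E)\to\P^r$ is an embedding
and
\begin{equation}\label{linkeq}
H^1(T_f(-\Gamma-\Gamma'-x))=0\quad\text{for every point }x.
\end{equation}
A {\bf type} is an irreducible component of the space of links. A
{\bf chain} is a sequence of links in which the outgoing tuple of each link
and the incoming tuple of the next have the same ordered image in $G$.
\end{defn}

By Lemma \ref{embed}, a general deformation of a flexible series, with at
most $c$ general marked points, is a link. By \eqref{linkeq}, evaluation at
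the marked points is smooth on each type. The space of chains with a given
sequence of types is therefore smooth. Gluing the links of a chain gives a
series on a nodal curve, and this series has $H^1(T_f)=0$.

\begin{prop}\label{types}
There is a finite set of types with the following property. For all but
finitely many $(d,g)$ satisfying \eqref{range}, some sequence of types from
the set yields chains of degree $d$ and genus $g$. Moreover, a general
smoothing of a general chain in any component has $H^1(E)=0$ if
$d\ge n(g-1)+k$, and has $E$ stable otherwise.
\end{prop}

\begin{proof}
We use two ways to lengthen a chain. The first is to attach a rational link
of degree $nc$ at one point. This preserves the genus and raises $\chi(E)$ by
$nc$. The second is to take $q\in\{k,k+1\}$ and $j\in\{c+1,c+2\}$, and attach
at $q$ points the link of Lemma \ref{flexible}(ii) with $s=nq$. This
preserves $\chi(E)$ and raises the genus by $j(q-1)$; the four possible
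increments have greatest common divisor $1$. In both cases a general new link
has $H^1(E(-\Gamma))=0$, so the vanishing of $H^1(E)$ is preserved. No link
needs more than $2(k+1)=c$ marked points.

Suppose that $d\ge n(g-1)+k$. Choose $s$ with $k\le s<k+nc$ which is
congruent to $d-n(g-1)$ modulo $nc$, and begin with the link of Lemma
\ref{flexible}(ii) for this $s$ and $j=c+1$. The two operations then reach
$(d,g)$, provided that $g$ is at least some constant $g_0$. If $g<g_0$ and
$d$ is large, begin instead with a link of genus $g$ from Lemma
\ref{flexible}(i), with degree in a fixed interval of length $nc$, and use
only the first operation.

Now suppose that $d<n(g-1)+k$. Excluding finitely many pairs, we may assume
that $g$ is large. Write $g=g'+ug_1$ with $g_0\le g'<g_0+g_1$. By
\eqref{range},
$$d-ud_1\ge\epsilon g/2\ge n(g'-1)+k.$$
Take the chain already constructed for $(d-ud_1,g')$, and append $u$ links
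from Lemma \ref{flexible}(iii), each attached at one point. In a general such
chain all the bundles are semistable, and the first is a general bundle on a
curve of genus at least $2$, hence stable. We conclude by Lemma \ref{stable}.
\end{proof}

\section{Networks}\label{s-networks}

From now on all links have types in the finite set of Proposition
\ref{types}. Our parameter spaces are defined over $\overline{\mathbb Q}$,
and the words ``generic'' and ``independent'' refer to this field. Since
$\GL(V)$ is connected, it preserves each of their irreducible components.

We first introduce a piece which crosses itself. Given three consecutive
types, take links $L_1$ and $L_3$ of the first and third types, generic
subject to their scrolls having a common point $z$. The stabilizer of $z$
acts transitively on $\P^r\smallsetminus\{z\}$, and acts on $T_z\P^r$ through
its full linear group. As $r>2n$, the two scrolls therefore meet only at $z$,
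and their tangent spaces there span a space of dimension $2n$. The point $z$
lies on no marked fiber. By \eqref{linkeq}, the marked fibers of a generic
link and one generic point of its scroll are independent and generic, so the
marked fibers of $L_1$ and $L_3$ are jointly generic. Hence we can join them
by a generic link $L_2$ of the second type. We call $(L_1,L_2,L_3)$ a
{\bf crossing}.

\begin{defn}
A {\bf body} is one of the following, considered together with its first
incoming tuple and last outgoing tuple:
\begin{enumerate}
\item[(i)] the scroll of a generic chain of one or two links;
\item[(ii)] the scroll of a crossing;
\item[(iii)] if $r\ge2n+2$, the union of the scroll of a crossing with two
generic subschemes of length $2$ supported at $z$.
\end{enumerate}
A {\bf network} consists of independent bodies $B_1,\dots,B_b$ and, for each
$i<b$, at most two links joining the outgoing tuple of $B_i$ to the incoming
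tuple of $B_{i+1}$. These links are the {\bf connectors} of {\bf index} $i$.
Given the bodies, the connectors are required to be independent generic
points of irreducible components of the spaces of links with the prescribed
marked fibers. A connector is {\bf single} if no other has the same index,
and a network is {\bf simple} if all its connectors are single.
\end{defn}

We regard a network as a subscheme of $\P^r$, and call its bodies and
connectors its {\bf pieces}. A generic chain is a simple network: its links
are alternately bodies and connectors, except that the last body may consist
of two links. We can {\bf delete} any connector from a network. We can also
{\bf double} a single connector, by adding an independent generic member of
the same irreducible family of connectors.

\begin{lem}\label{transverse}
The bodies of a network are disjoint. Each connector meets the union of the
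other pieces exactly in its own marked fibers, scheme-theoretically.
\end{lem}

\begin{proof}
The bodies are independent general translates of $n$-dimensional schemes, and
$r>2n$, so they are disjoint. Add the connectors one at a time. The
$(n-1)$-planes meeting a given $n$-dimensional scheme have codimension at
least $r-2n+1\ge2$ in $G$. By \eqref{linkeq}, no unmarked fiber of a new
connector meets any earlier piece.

At most two earlier sheets contain a given marked fiber. Their tangent
vectors in $G$ are linear maps $\theta_i:\mathbb C^n\to\mathbb C^{k-n}$, and
by \eqref{linkeq} the tangent vector $\theta$ of the new connector is
general. The maps $\theta$ for which some $v\ne0$ has $\theta v$ in the span
of the $\theta_iv$ have codimension at least $(k-n-2)-(n-1)\ge1$. So the
sheets have independent normal directions at each point of the fiber. Their
union is then formally a product of the fiber with a union of coordinate
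axes, which gives the scheme-theoretic statement.
\end{proof}

The same argument applies to the second link inside a body. In particular,
the scroll of a generic chain is isomorphic to $\P(E)$, and that of a
crossing is obtained from $\P(E)$ by identifying two points transversally.
Note also that the connected components of a network are independent generic
members of irreducible $\GL(V)$-invariant families.

\begin{notn}
Fix a degree $m$, and write $N=N_m$ and $w=m^n$. For a subscheme
$Y\subset\P^r$, let $I(Y)\subset\Sym^mV$ be the degree $m$ part of its ideal,
and let $T(Y)\subset(\Sym^mV)^\vee$ be the annihilator of $I(Y)$. Set
$$h(Y)=h^0(\O_Y(m)),\qquad \delta(Y)=h(Y)-\dim T(Y).$$
For a set $\Phi$ of connectors, let $K(\Phi)$ be the direct sum over $\Phi$
of the spaces $H^0((\Sym^mE)(-\Gamma-\Gamma'))$.
\end{notn}

\begin{lem}\label{uniform}
There is a constant $m_0$ such that the following hold for every $m\ge m_0$
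and every network $Y$ with $b$ bodies.
\begin{enumerate}
\item[(i)] Every link has $H^1((\Sym^mE)(-\Gamma-\Gamma'))=0$. If $X$ is
obtained from $Y$ by deleting a set $\Phi$ of connectors, there is an exact
sequence
$$0\to K(\Phi)\to H^0(\O_Y(m))\to H^0(\O_X(m))\to0.$$
\item[(ii)] For each piece $P$, the ratio $h(P)/w$ lies between two positive
constants. The same is true of $h(Y)/(bw)$.
\item[(iii)] If $m\ge3bm_0$, then $\delta(Y)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The pieces vary in a bounded family. Thus (i) follows from Serre vanishing
and Lemma \ref{transverse}, and (ii) follows from (i) and the finiteness of
the set of Hilbert polynomials of pieces.

For (iii), add the pieces one at a time, bodies first. Let $P$ be the new
piece, let $Q$ be the union of the at most three earlier pieces meeting it,
and let $\I\subset\O_P$ be the ideal of $P\cap Q$. We must show that forms of
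degree $m$ vanishing on all earlier pieces surject onto $H^0(\I(m))$. By
boundedness we may choose $m_0$ so that, for $a,a'\ge m_0$:
\begin{itemize}
\item forms of degree $a$ vanishing on $Q$ surject onto $H^0(\I(a))$;
\item forms of degree $a'$ vanishing on any one piece disjoint from $P$
surject onto $H^0(\O_P(a'))$;
\item the map $H^0(\I(a))\otimes H^0(\O_P(a'))\to H^0(\I(a+a'))$ is onto.
\end{itemize}
There are fewer than $3b$ pieces, so products of such forms suffice.
\end{proof}

\section{The Doubling Argument}\label{s-doubling}

The following lemma is what allows us to disconnect a network while keeping a
relation among its conditions. We assume throughout that $m\ge m_0$.

\begin{lem}\label{doubling}
Let $Y$ be a network with $\delta(Y)>0$, and let $\Phi_1,\dots,\Phi_\ell$ be
disjoint sets of single connectors. Let $Y_t$ be obtained from $Y$ by
doubling all connectors in $\Phi_1\cup\dots\cup\Phi_t$, and let $X_t$ be
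obtained from $Y_{t-1}$ by deleting $\Phi_t$. If $h(Y_\ell)<2^\ell$, then
$\delta(X_t)>0$ for some $t$.
\end{lem}

\begin{proof}
Suppose that $\delta(X_t)=0$, and let $\Phi_t'$ be the set of new copies of
the connectors in $\Phi_t$. By Lemma \ref{uniform}(i), $\delta(Y_{t-1})$ and
$\delta(Y_t)$ are the dimensions of the cokernels of
$$I(X_t)\to K(\Phi_t)\qquad\text{and}\qquad
I(X_t)\to K(\Phi_t)\oplus K(\Phi_t')$$
respectively. Given $X_t$, the sets $\Phi_t$ and $\Phi_t'$ are generic
members of the same irreducible family, so the two components of the second
map have the same rank. Hence $\delta(Y_t)\ge2\delta(Y_{t-1})$. If this held
for all $t$, we would have $\delta(Y_\ell)\ge2^\ell>h(Y_\ell)$, which is
impossible.
\end{proof}

\begin{prop}\label{approx}
There are constants $A$ and $m_1$ with the following property. Let
$m\ge m_1$, set $\Delta=A\,m^{n+r/2}\log m$, and let $Y$ be a simple network.
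\begin{enumerate}
\item[(i)] If $h(Y)\le N-\Delta$, then $\delta(Y)=0$.
\item[(ii)] If $h(Y)\ge N+\Delta$, then $I(Y)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\ell$ be the least integer with $2^\ell>2N$, and put
$D=\lceil m^{r/2-n}\rceil$. Both $N/D$ and $Dw^2$ have order $m^{n+r/2}$, and
$\ell$ has order $\log m$. We take $m$ large enough that $\ell\le D$ and
$m\ge6\ell m_0$.

For (i), suppose that $h(Y)\le N$ and $\delta(Y)>0$. Then $Y$ has $O(N/w)$
bodies. Any network obtained from $Y$ by deleting and doubling original
connectors has $h\le2N$, so the numerical hypothesis of Lemma \ref{doubling}
will always hold.

First apply that lemma with $\Phi_t$ the set of connectors of index congruent
to $2t$ modulo $2D$. We get a network $Y'$ with $\delta(Y')>0$ and
$$h(Y')\le h(Y)+O(\ell N/D),$$
whose connected components each have at most $2D$ bodies. After discarding
some components, we may assume that every proper union of components of $Y'$
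has $\delta=0$. Choose one component $Z$, and let $R$ be the union of the
others.

The connectors of odd index are still single. Apply Lemma \ref{doubling} to
$Y'$, now with $\Phi_t$ the set of connectors in $Z$ of index congruent to
$2t-1$ modulo $2\ell$. We get a network $Y''$ with $\delta(Y'')>0$ and
$$h(Y'')\le h(Y')+O(Dw).$$
It is the disjoint union of $R$ and of components $Z_1,\dots,Z_u$, each
having at most $2\ell$ bodies. We have $\delta(R)=0$ by our choice, and
$\delta(Z_i)=0$ by Lemma \ref{uniform}(iii). Therefore the sum
$T(R)+\sum T(Z_i)$ is not direct. So for some $i$, the space $T(Z_i)$ meets
nontrivially the sum $U$ of the spaces $T$ of all the other components.

We have $\dim T(Z_i)=O(\ell w)$, and the space of each other component has
dimension $O(Dw)$. Lemma \ref{translate} gives $\codim U=O(\ell Dw^2)$. Since
$\dim U\le h(Y'')$, we conclude that
$$N-h(Y)=O(\ell N/D+\ell Dw^2)=O(m^{n+r/2}\log m).$$
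This proves (i) with $\Delta$ replaced by $\Delta_0=A_0m^{n+r/2}\log m$, for
some constant $A_0\ge1$.

For (ii), we take $A$ much larger than $A_0$, and $m$ so large that
$N>2\Delta_0$. Delete from $Y$ the connectors of index divisible by $D$, and
let $X$ be the longest initial segment of the result with
$h(X)\le N-\Delta_0$. The corresponding segment of $Y$ has $h\le N+O(N/D)$.
Hence at least $a\Delta/w$ bodies of $Y$ lie outside $X$, where $a>0$ does
not depend on $A$. By (i) and the maximality of $X$, we have
$\dim I(X)\le\Delta_0+O(w)$.

Add the remaining bodies to $X$ one at a time, without connectors. Choose
$\Omega=O(Dw)$ bounding $h$ on all the components which occur. By Lemmas
\ref{translate} and \ref{uniform}(iii), adding a body $B$ lowers the current
dimension $e$ of the ideal by at least $\min(h(B),e/\Omega)$. The first term
can be the minimum only $O(\Delta_0/w)$ times. When the second is the
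minimum, $e$ is multiplied by at most $1-1/\Omega$, and this can happen only
$O(\Omega\log N)=O(\Delta_0/w)$ times before $e=0$. For large $A$ there are
enough bodies, and so $I(Y)=0$.
\end{proof}

\section{Maximal Rank}\label{s-exact}

To remove the error term we use Perfect's form \cite{pe} of Rado's theorem.
It says that given finite subsets $F_1,\dots,F_\kappa$ of a vector space, one
can choose one element from each so that the chosen elements span a space of
dimension at least $t$, provided that
\begin{equation}\label{rado}
\dim\Bigl\langle\bigcup_{i\in S}F_i\Bigr\rangle\ge|S|+t-\kappa
\quad\text{for all }S\subset\{1,\dots,\kappa\}.
\end{equation}

\begin{prop}\label{exact}
Suppose that $r\ge4n+1$ and that $m$ exceeds a suitable constant. Consider a
sequence of types whose chains satisfy $|\chi_m-N|<\Delta$. Then for some
chain with these types, $\mu_m$ has rank $\min(N,\chi_m)$.
\end{prop}

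\begin{proof}
Set $\kappa=\lceil5\Delta\rceil$. The number of links has order
$N/w$, that is, order $m^{r-n}$. Since $r>4n$, we have $\kappa=o(m^{r-n})$.
We can therefore form a connected simple network $Y$ with the given sequence
of types in which exactly $\kappa$ of the bodies are crossings. Let
$z_1,\dots,z_\kappa$ be the crossing points. Each identification of two
points lowers $h$ by one, so $h(Y)=\chi_m-\kappa$. By Proposition
\ref{approx}(i), the space $W=I(Y)$ has dimension
$$e=N-\chi_m+\kappa\ge4\Delta.$$

Choose two generic tangent vectors to $\P^r$ at each $z_i$. Differentiation
along them gives a pair $F_i$ of linear functionals on $W$. For a set $S$ of
indices, let $\rho(S)$ be the dimension of the span of the $F_i$ with
$i\in S$. We claim that
\begin{equation}\label{hall}
\rho(S)\ge\min(|S|,e).
\end{equation}
Adjoining to $Y$ both tangent vectors at $z_i$, for each $i\in S$, gives a
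simple network $Y_S$ with $\dim I(Y_S)=e-\rho(S)$. The two vectors are
independent modulo the Zariski tangent space of $Y$, so
$h(Y_S)=N-e+2|S|$. By Proposition \ref{approx}, we have $\rho(S)=2|S|$ if
$2|S|\le e-\Delta$, and $\rho(S)=e$ if $2|S|\ge e+\Delta$. In the remaining
case, passing to a subset of $S$ gives
$$\rho(S)\ge e-\Delta-2\ge\frac{e+\Delta}2>|S|.$$
This proves \eqref{hall}, and hence \eqref{rado} with $t=\min(\kappa,e)$. We
can thus choose one vector $v_i$ at each $z_i$ so that the subspace
$W'\subset W$ of forms with zero derivative along every $v_i$ satisfies
$$\dim W'\le e-\min(\kappa,e)=\max(0,N-\chi_m).$$

It remains to pull the crossings apart. By \eqref{linkeq}, we can deform the
third link of the $i$th crossing, keeping its marked fibers fixed, so that
the fiber through $z_i$ follows any prescribed arc in $G$. Choose the arc so
that at time $\lambda$ this fiber contains a point $z_i(\lambda)$, where
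$z_i(0)=z_i$ and $z_i'(0)=v_i$. Do this for all $i$ simultaneously, leaving
the other links unchanged. We obtain a family of chains whose scrolls
$Y_\lambda$ contain both $z_i$ and $z_i(\lambda)$. The limit of
$I(Y_\lambda)$ as $\lambda\to0$ is therefore contained in $W'$. So for
general $\lambda$ the rank of $\mu_m$ is at least $\min(N,\chi_m)$, as
required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the sequence of types given by Proposition \ref{types}. Let $Y$ be the
scroll of a generic chain in any one component of the space of chains with
these types. It is a simple network. Fix a sufficiently large constant $m_2$.
For $m\ge m_2$, Lemma \ref{uniform}(i) shows that $H^1(\Sym^mE)=0$ on the
chain, so $h(Y)=\chi_m$. By Proposition \ref{approx}, $\mu_m$ has maximal
rank unless
\begin{equation}\label{critical}
|\chi_m-N_m|<A\,m^{n+r/2}\log m.
\end{equation}
As for $m<m_2$, a general translate of a body lies on no given hypersurface,
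so $\mu_m$ is injective once $Y$ has $N_{m_2}$ bodies. This excludes only
finitely many $(d,g)$, because links have bounded degree and genus. Thus the
chain has property (iii).

Suppose that $r\ge2n+3$. Then \eqref{critical} implies
$\chi_m/N_m=1+o(1/m)$. On the other hand, since $g/d$ is bounded,
$$\frac{\chi_{m+1}}{N_{m+1}}=\frac{\chi_m}{N_m}
\Bigl(1-\frac{r-n}{m}+O(m^{-2})\Bigr)$$
uniformly in $(d,g)$. Hence at most one $m\ge m_2$ satisfies
\eqref{critical}. For given $g$ and $m$, the degrees $d$ which satisfy it
have order $m^{r-n}$ and lie in an interval of length $O(m^{r/2}\log m)$.
Summing over $m$, the number of such $d\le x$ is
$$O\bigl(x^{(r/2+1)/(r-n)}\log x\bigr)=o(x),$$
uniformly in $g$. This gives (ii).

Suppose that $r\ge4n+1$, so that also $r\ge2n+3$. If some $m\ge m_2$
satisfies \eqref{critical}, it is unique. Choose our component to be the one
containing the chain which Proposition \ref{exact} provides for this $m$. Its
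generic chain then has property (i).

Finally, the chain has $H^1(T_f)=0$, so it deforms to a series on a general
curve of genus $g$. Being an embedding, the vanishing of $H^1(T_f)$ and of
$H^1(\Sym^mE)$, and lower bounds on the rank of $\mu_m$ are all open
conditions. Only finitely many $m$ need be considered, by Serre vanishing in
the family. So a general smoothing has the same properties as the chain. The
last assertions of the theorem follow from Proposition \ref{types}.
\end{proof}

Already part (iii) locates the degrees of the equations of a general scroll.

\begin{cor}
Fix $n$, $r\ge2n+1$ and $\epsilon$. For the scrolls constructed above, the
least degree of a hypersurface containing the scroll and the
Castelnuovo--Mumford regularity are both asymptotic to
$(r!\,d/n!)^{1/(r-n)}$ as $d\to\infty$, uniformly in $g$.
\end{cor}

\begin{proof}
Call this quantity $m_*$. Then $\chi_m/N_m=(m_*/m)^{r-n}(1+O(1/m))$. For any
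$\eta>0$ and large $d$, it follows that $\mu_m$ is injective for
$m\le(1-\eta)m_*$ and surjective for $m\ge(1+\eta)m_*$. Since
$\O_{\P(E)}(m)$ has no higher cohomology for $m\ge m_2$, both assertions
follow.
\end{proof}

\section{Further Questions}\label{s-further}

The hypothesis $r\ge4n+1$ is used only to have enough links on which to place
the crossings. Any improvement of the error term in Proposition \ref{approx}
would therefore enlarge the range of the exact theorem.

\begin{ques}
Does Theorem \ref{main}(i) hold for all $r\ge2n+1$? Which pairs $(d,g)$, if
any, are true exceptions?
\end{ques}

We need $\epsilon>0$ because every connector has to move with its ends fixed.

\begin{ques}
Is there a maximal rank theorem for series of higher rank with $\beta$
bounded, and in particular with $\beta=0$?
\end{ques}

Lemmas \ref{doubling} and \ref{translate} have analogues for any irreducible
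homogeneous bundle on $G$. However, the proof of Proposition \ref{exact}
depends on a crossing removing exactly one condition.

\begin{ques}
Do the maps $S_\lambda V\to H^0(S_\lambda E)$ have maximal rank for other
Schur functors $S_\lambda$?
\end{ques}

\appendix

\section{General Subspaces of an Irreducible Representation}
\label{s-translates}

We prove here the lemma used in Proposition \ref{approx}. Its idea is that of
\cite{ad}, \cite{ne} and \cite{bc}. It matters for our application that the
subspaces may come from arbitrarily many different families, and that the
dimension of the last subspace enters the estimate separately.

\begin{lem}\label{translate}
Let $S$ be an irreducible representation of $\GL(V)$, and let
$Z_0,\dots,Z_j$ be irreducible invariant subvarieties of Grassmannians of
subspaces of $S$. Let $(T_0,\dots,T_j)$ be a general point of their product.
Suppose that $\dim T_i\le\Omega$ for $i\ge1$, and set $U=T_1+\dots+T_j$. If
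$T_0\cap U\ne0$, then
$$\codim U\le\Omega\cdot\dim\bigl(T_0/(T_0\cap U)\bigr).$$
Consequently, in all cases
$\dim (T_0+U)/U\ge\min(\dim T_0,\ \Omega^{-1}\codim U)$.
\end{lem}

\begin{proof}
We argue by induction on $a=\dim T_0/(T_0\cap U)$, allowing $j$ and the $Z_i$
to vary. For $i\ge1$, let $T_i'$ be a further general member of $Z_i$. If
$T_0\cap(U+T_i')$ is strictly larger than $T_0\cap U$ for some $i$, then
$\codim(U+T_i')\le\Omega(a-1)$ by induction, and the bound follows.

Otherwise, and in particular if $a=0$, we have
$T_0\cap U=T_0\cap(U+T_i')$ for every $i\ge1$. The right side is symmetric in
$T_i$ and $T_i'$. Thus the rational map $(T_0,\dots,T_j)\mapsto T_0\cap U$
does not depend on $T_i$ for any $i\ge1$, and so depends only on $T_0$. Since
the $Z_i$ are invariant, it follows that $T_0\cap U\subset\gamma U$ for
general $\gamma\in\GL(V)$. Hence $U$ contains the subrepresentation generated
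by the nonzero space $T_0\cap U$, and $U=S$.
\end{proof}

\end{document}
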